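\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{On weak-strong uniqueness and on the energy identity for the
Maxwell-Landau-Lifshitz equations: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give short proofs of the theorems of Dumas and Sueur on
weak-strong uniqueness and on anomalous dissipation for the
Maxwell-Landau-Lifshitz equations. Both proofs start from the form of the
equation in which the constraint $|m|=1$ appears through a Lagrange multiplier.
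First we obtain weak-strong uniqueness from a pointwise computation, in which
the strong magnetization need only be Lipschitz. Then we show, without any
commutator lemma or Littlewood-Paley theory, that there is no anomalous
dissipation when $\nabla m$ is locally in weak $L^4$. This covers the Besov
condition of Dumas and Sueur, and lowers its regularity threshold from $3/2$
to the Onsager exponent $4/3$.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we return to two questions about weak solutions to the
Maxwell-Landau-Lifshitz equations. Does a weak solution coincide with the strong
one while the latter exists? How regular must it be to satisfy the energy
identity? Dumas and Sueur answered them in Theorems 3, 4 and 7 of \cite{DS}
(we use the numbering of the arXiv version). Our aim is to prove these theorems
more simply. The other results of \cite{DS}, on magneto-hydrodynamics and on the
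sign of the dissipation, are independent of these and are not considered here.

\subsection{Presentation of the system}

The unknowns are the magnetic moment $m$, with $|m|=1$, and the fields $E$ and
$H$, all defined on $Q_T:=(0,T)\times\R^3$ with values in $\R^3$. We write
$\dot m:=\dt m$. In Gilbert's form, the
{\bf Maxwell-Landau-Lifshitz equations (MLL for short)} are
\begin{gather}
\label{LL}
\dot m+m\times\dot m=2\sum_i\partial_i(m\times\partial_i m)+2\,m\times H,\\
\label{Max}
\dt H+\curl E=-\dot m,\qquad \dt E-\curl H=0,
\end{gather}
together with $\Div E=\Div(H+m)=0$, which we shall never use. The
{\bf Landau-Lifshitz equation (LL for short)} is obtained by setting $E=H=0$ and
discarding \eqref{Max}. We treat the two systems simultaneously.

\subsection{A few formal identities}

For a triple $U=(m,E,H)$ we introduce the energy density and the energy flux
\begin{equation*}
e[U]:=|\nabla m|^2+|E|^2+|H|^2,\qquad
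f[U]:=2E\times H-2(\dot m\cdot\partial_i m)_{i=1,2,3},
\end{equation*}
and the field
\begin{equation*}
F:=\dot m-2(\Delta m+H),
\end{equation*}
which is linear in $U$. (The term $2E\times H$ is printed as $2H\times E$ in
\cite{DS}; the sign used here is the one dictated by \eqref{Max}.)
Everything below rests on two identities. The first one uses only the linear
equations \eqref{Max}:
\begin{equation}
\label{id1}
\dt e[U]+|\dot m|^2+\Div f[U]=\dot m\cdot F .
\end{equation}
The second one is a reformulation of \eqref{LL}:
\begin{equation}
\label{id2}
F=m\times\dot m+\lambda m,\qquad \lambda:=2\big(|\nabla m|^2-H\cdot m\big).
\end{equation}
As $\dot m\cdot m=0$, they give $\dot m\cdot F=0$, and so the energy identity,
for smooth solutions.

The point is that \eqref{id2} is still true for weak solutions. Thus $F$ is a
function, and the only part of it which may fail to be square integrable,
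namely $2|\nabla m|^2m$, is normal to the sphere.

\subsection{A comparison with earlier work}

\paragraph{Weak-strong uniqueness.}
In \cite{DS} the energy of the difference of two solutions is computed by
inserting several test functions and regrouping the resulting trilinear
integrals, first for LL and then for MLL. The simplest proof known to us is that
of Di Fratta, Innerberger and Praetorius \cite{DIP}. It concerns the
Landau-Lifshitz-Gilbert equation without Maxwell's equations, in a bounded domain
and with lower order terms, a setting that we do not treat. These authors work
with the field $F$ and expand the quadratic expression $\dot m\cdot F$ at the
difference of the two solutions. Our first step is the same. Their remainder
contains the Laplacian of the difference. It has to be integrated by parts, which
puts three derivatives on the strong solution, and the computation, made first
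for two strong solutions, has then to be transferred to weak ones.

We evaluate the remainder with \eqref{id2} instead. It is then an algebraic
expression in first derivatives, which makes sense for a weak solution and is
visibly quadratic in the difference. It requires no integration by parts, and
Maxwell's equations require no separate treatment. Let us mention that the energy
inequality was used in a similar spirit by Struwe \cite{Struwe} for wave maps.

\paragraph{Anomalous dissipation.}
The only earlier proof known to us is the one in \cite{DS}. It splits the
dissipation into four terms, and estimates them by a commutator lemma modelled on
\cite{CET}, an interpolation theorem for Besov spaces, and an embedding proved by
Littlewood-Paley decomposition. With \eqref{id2} a single term has to be
estimated, and the inequalities of H\"older, Poincar\'e and Jensen suffice. We
conclude by combining a uniform bound with a density argument, as in the lemma of
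DiPerna and Lions \cite{DL}. For the Navier-Stokes equations, energy criteria in
weak Lebesgue spaces were obtained by Cheskidov and Luo \cite{CL}.

Neither of the two identities is new. The balance \eqref{id1} is classical, and
its mollified form appears in \cite{DS}. Identity \eqref{id2} is the well-known
link between the Landau-Lifshitz equation and harmonic maps, see \cite{GH}, and
\cite{Chen} for the heat flow. We include their proofs.

\subsection{Structure of the paper}

The results are stated in Section \ref{results}, and the two identities are
justified in Section \ref{tech}. Section \ref{WSproof} deals with weak-strong
uniqueness, and Sections \ref{parti} and \ref{partii} with anomalous dissipation.
An Appendix shows that the Besov condition of \cite{DS} implies the weak $L^4$
bound.

\section{Presentation of the results}
\label{results}

\subsection{A reminder of the weak theory}

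We call a triple $U=(m,E,H)$ \emph{admissible} if
\begin{equation*}
m\in L^\infty(Q_T),\qquad \dot m\in L^2(Q_T),\qquad
(\nabla m,E,H)\in L^\infty(0,T;L^2(\R^3)),
\end{equation*}
and if \eqref{Max} holds in the sense of distributions. For LL this last
requirement is replaced by $E=H=0$. In both cases the admissible triples form a
vector space. The time derivative of $(\nabla m,E,H)$ is in $L^2(0,T;H^{-1})$, so
we may take $(\nabla m,E,H)$ weakly continuous from $[0,T]$ to $L^2(\R^3)$. We set
\begin{equation*}
\mathcal E[U](t):=\int_{\R^3}e[U](t,x)\,dx,\qquad
J[U](t):=\mathcal E[U](t)-\mathcal E[U](0)+\int_{Q_t}|\dot m|^2 .
\end{equation*}

A \emph{weak solution} is an admissible triple which satisfies $|m|=1$ almost
everywhere and \eqref{LL} in the sense of distributions. It satisfies the
\emph{energy inequality} if $J[U](t)\leq0$ for almost every $t$. Global weak
solutions with this property exist for all data of finite energy, see
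\cite{Visintin,AS,CF} and \cite[Theorem 1]{DS}. They are the solutions considered
in \cite{DS}, and for LL they are not unique in general \cite{AS}.

\subsection{Weak-strong uniqueness}

\begin{Theorem}
\label{WS}
Let $U_1$ and $U_2$ be two weak solutions to MLL, or to LL, on $Q_T$, with the
same initial data. Assume that
\begin{itemize}
\item $\dot m_1$, $\nabla m_1$ and $H_1$ belong to $L^\infty(Q_T)$;
\item $U_2$ satisfies the energy inequality.
\end{itemize}
Then $U_1=U_2$ on $Q_T$.
\end{Theorem}

This contains Theorems 3 and 4 of \cite{DS}, where $U_1$ is a smooth solution.
The behaviour of such a solution at infinity is left implicit there. The proof in
\cite{DS} uses that it has finite energy and that $\dot m_1$, $\Delta m_1$, $H_1$
and their gradients are bounded. Since $|\nabla m_1|^2=-m_1\cdot\Delta m_1$, our
assumption is weaker.

\subsection{Regularization and regularity conditions}

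Let $\psi\in C^\infty_{\rm c}(\R^3)$ be nonnegative with integral $1$. For
$\eps>0$ we set $\psi^\eps:=\eps^{-3}\psi(\cdot/\eps)$ and $u_\eps:=\psi^\eps*u$,
the convolution being in space only. Rescaling $\psi$ only relabels $\eps$, so we
assume that $\psi$ is supported in the unit ball.

For $\alpha\in(1,2)$ we consider the following Besov type condition: for each
$\chi\in C^\infty_{\rm c}(Q_T)$,
\begin{equation}
\label{besov}
\sup_{y\neq0}\ |y|^{1-\alpha}\,
\big\|\nabla(\chi m)(\cdot,\cdot-y)-\nabla(\chi m)\big\|_{L^3(0,T;L^p(\R^3))}
<\infty .
\end{equation}
It is part of the definition of the space
$\widetilde L^3(0,T;\dot B^\alpha_{p,c_0}(\R^3))_{\rm loc}$ of \cite{DS}, where
the same quotient must moreover tend to $0$ with $y$.

We write $\nabla m\in L^{4,\infty}_{\rm loc}(Q_T)$ if for each compact set
$K\subset Q_T$ there is a constant $M$ such that
\begin{equation}
\label{weak4}
\big|\{(t,x)\in K:\ |\nabla m(t,x)|>s\}\big|\leq Ms^{-4}
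\quad\text{for all }s>0 .
\end{equation}

\subsection{Anomalous dissipation}

Following \cite{DS}, the local anomalous dissipation of a weak solution and its
approximation are defined by
\begin{equation*}
d^{\mathfrak a}:=\dt e[U]+|\dot m|^2+\Div f[U],\qquad
d^{\mathfrak a,\eps}:=-\big((m\times F)_\eps-m_\eps\times F_\eps\big)\cdot F_\eps .
\end{equation*}

\begin{Theorem}
\label{Ons}
Let $U$ be a weak solution to MLL, or to LL, on $Q_T$.
\begin{enumerate}[i)]
\item For every choice of $\psi$, $d^{\mathfrak a,\eps}\to d^{\mathfrak a}$ in
$\mathcal D'(Q_T)$ as $\eps\to0$.
\item If $\nabla m\in L^{4,\infty}_{\rm loc}(Q_T)$, then $d^{\mathfrak a}=0$.
This is the case in particular if \eqref{besov} holds for some
$\alpha\in[4/3,2)$ and $p=9/(3\alpha-1)$.
\end{enumerate}
\end{Theorem}

This contains Theorem 7 of \cite{DS}, where Part ii) is proved for
$m\in\widetilde L^3(0,T;\dot B^\alpha_{p,c_0}(\R^3))_{\rm loc}$ with
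$\alpha\in(3/2,2)$ and the same $p$. The value $\alpha=4/3$ is the threshold
suggested in \cite{DS} by counting derivatives. The global energy identity
follows as well, see Remark \ref{global}.

\section{Technicalities}
\label{tech}

We shall often use that
\begin{equation}
\label{prod}
a_\eps\cdot b_\eps\to a\cdot b\ \text{ in }L^1(Q_T)
\quad\text{if }a,b\in L^2(Q_T),\text{ or if }a\in L^\infty(Q_T),\ b\in L^1(Q_T).
\end{equation}
In the second case this holds because $b_\eps\to b$ in $L^1$, while $a_\eps$ is
bounded and converges to $a$ almost everywhere.

\begin{Lemma}
\label{linear}
For every admissible triple $U$,
\begin{equation}
\label{id1eps}
\dt e[U_\eps]+|\dot m_\eps|^2+\Div f[U_\eps]=\dot m_\eps\cdot F_\eps ,
\end{equation}
and, for every $t\in[0,T]$,
\begin{equation}
\label{J}
J[U](t)=\lim_{\eps\to0}\int_{Q_t}\dot m_\eps\cdot F_\eps .
\end{equation}
\end{Lemma}

\begin{proof}
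The functions $\nabla m_\eps$, $E_\eps$, $H_\eps$ are in $H^1(Q_T)$, and
$\dot m_\eps$ is in $L^2(0,T;H^1)$. Leibniz' rule and the mollified equations
\eqref{Max} therefore give
\begin{align*}
\dt|\nabla m_\eps|^2-2\sum_i\partial_i(\dot m_\eps\cdot\partial_i m_\eps)
&=-2\,\dot m_\eps\cdot\Delta m_\eps,\\
\dt\big(|E_\eps|^2+|H_\eps|^2\big)+2\Div(E_\eps\times H_\eps)
&=-2\,\dot m_\eps\cdot H_\eps ,
\end{align*}
the second line being trivial for LL. Adding $|\dot m_\eps|^2$ to their sum we
get \eqref{id1eps}. Integration over $Q_t$ gives
$J[U_\eps](t)=\int_{Q_t}\dot m_\eps\cdot F_\eps$, and $J[U_\eps](t)\to J[U](t)$.
\end{proof}

\begin{Lemma}
\label{mult}
Every weak solution satisfies \eqref{id2} in the sense of distributions.
\end{Lemma}

\begin{proof}
By density, \eqref{LL} means that
\begin{equation*}
\int_{Q_T}(\dot m+m\times\dot m-2\,m\times H)\cdot\Phi
+2\sum_i\int_{Q_T}(m\times\partial_i m)\cdot\partial_i\Phi=0
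\end{equation*}
for all compactly supported $\Phi\in H^1(Q_T)$. Take $\Phi=m\times\phi$ with
$\phi\in C^\infty_{\rm c}(Q_T;\R^3)$. Using $|m|=1$,
$m\cdot\dot m=m\cdot\partial_i m=0$ and
$(a\times b)\cdot(c\times d)=(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c)$, we obtain
\begin{equation*}
\int_{Q_T}\big(-m\times\dot m+\dot m-2H+2(H\cdot m)m-2|\nabla m|^2m\big)\cdot\phi
+2\int_{Q_T}\nabla m:\nabla\phi=0,
\end{equation*}
which is \eqref{id2}.
\end{proof}

\section{Weak-strong uniqueness: Proof of Theorem \ref{WS}}
\label{WSproof}

Let $U=(m,E,H):=U_2-U_1$, so that $F=F_2-F_1$ and
\begin{equation*}
\dot m_\eps\cdot F_\eps
=\dot m_{2,\eps}\cdot F_{2,\eps}+\dot m_{1,\eps}\cdot F_{1,\eps}
-\dot m_{1,\eps}\cdot F_{2,\eps}-\dot m_{2,\eps}\cdot F_{1,\eps}.
\end{equation*}
By Lemma \ref{mult} and the assumptions, $F_1\in L^2$, $F_2\in L^2+L^1$ and
$\dot m_1\in L^2\cap L^\infty$. Hence \eqref{prod} applies to the last three
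terms, and $\dot m_1\cdot F_1=0$. Using \eqref{J} for $U$ and for $U_2$, and then
the energy inequality, we get for almost every $t$
\begin{equation}
\label{rel}
J[U](t)=J[U_2](t)-\int_{Q_t}R\leq\int_{Q_t}|R|,
\qquad R:=\dot m_1\cdot F_2+\dot m_2\cdot F_1 .
\end{equation}

We compute $R$ pointwise from \eqref{id2}. Since $m_j\cdot\dot m_j=0$, we have
$m_2\cdot\dot m_1=m\cdot\dot m_1$ and
$m_1\cdot\dot m_2=-m\cdot(\dot m+\dot m_1)$. Therefore
\begin{equation*}
R=\det(\dot m_1,m,\dot m)-\lambda_1\,m\cdot\dot m
+(\lambda_2-\lambda_1)\,m\cdot\dot m_1 ,
\end{equation*}
where
\begin{equation*}
\lambda_2-\lambda_1=2|\nabla m|^2+4\nabla m_1:\nabla m-2H\cdot m_2-2H_1\cdot m .
\end{equation*}
Now $|m|\leq2$, and $\dot m_1$, $\nabla m_1$, $H_1$, $\lambda_1$ are bounded.
Young's inequality thus gives
\begin{equation*}
|R|+2|m||\dot m|\leq|\dot m|^2+C\big(|m|^2+e[U]\big).
\end{equation*}
Since $U$ vanishes initially, $\mathcal E[U](0)=0$ and
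$\|m(t)\|_{L^2}^2=2\int_{Q_t}m\cdot\dot m$. Adding the latter to \eqref{rel}, we
see that the bounded function $y(t):=\|m(t)\|_{L^2}^2+\mathcal E[U](t)$ satisfies
$y(t)\leq C\int_0^ty$ almost everywhere. By Gronwall's lemma $y=0$. \qed

\section{Local conservation: Proof of Part i) of Theorem \ref{Ons}}
\label{parti}

Equation \eqref{LL} says that $m\times F=-\dot m$. As $m_\eps\times F_\eps$ is
orthogonal to $F_\eps$, this gives
\begin{equation}
\label{deps}
d^{\mathfrak a,\eps}=\dot m_\eps\cdot F_\eps ,
\end{equation}
which is the right hand side of \eqref{id1eps}. The quantities $e[U]$,
$|\dot m|^2$ and $f[U]$ are quadratic in functions of $L^2(Q_T)$. So the left hand
side of \eqref{id1eps} tends to $d^{\mathfrak a}$ in $\mathcal D'(Q_T)$. \qed

\section{Vanishing of anomalous dissipation: Proof of Part ii) of
Theorem \ref{Ons}}
\label{partii}

The second assertion of Part ii) follows from the first one and from Lemma
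\ref{embed} in the Appendix. We thus assume that
$\nabla m\in L^{4,\infty}_{\rm loc}(Q_T)$. Let
\begin{equation*}
N:=|\nabla m|^2m\in L^1(Q_T).
\end{equation*}
By Lemma \ref{mult}, both $G:=F-2N=m\times\dot m-2(H\cdot m)m$ and
$g:=\Delta m+N=\frac12(\dot m-G)-H$ belong to $L^2(Q_T)$. By \eqref{prod},
$\dot m_\eps\cdot G_\eps\to\dot m\cdot G=0$ in $L^1(Q_T)$. In view of
\eqref{deps}, it only remains to show that
\begin{equation}
\label{goal}
\dot m_\eps\cdot N_\eps\to0\quad\text{in }L^1(K)
\text{ for every compact set }K\subset Q_T .
\end{equation}

\begin{Lemma}
\label{key}
Given $K$, there is a constant $C$ such that, for all small $\eps$ and all
$v\in L^2(Q_T;\R^3)$ with $v\cdot m=0$,
\begin{equation*}
\|v_\eps\cdot N_\eps\|_{L^1(K)}\leq C\|v\|_{L^2(Q_T)} .
\end{equation*}
\end{Lemma}

\begin{proof}
Let $K'\subset Q_T$ be a compact neighbourhood of $K$, and let $M$ be the constant
in \eqref{weak4} for $K'$. In particular $\nabla m\in L^3(K')$. We denote by
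$\langle h\rangle(t,x)$ the mean of $h(t,\cdot)$ over the ball $B=B(x,\eps)$. For
$h\geq0$ and $\eps$ small, $\int_K\langle h\rangle\leq\int_{K'}h$. We set
$a:=\eps|\nabla m|$, and we bound $v_\eps\cdot N_\eps$ in two ways at almost every
point of $K$.

First, $v(y)\cdot m(z)=v(y)\cdot(m(z)-m(y))$. H\"older's inequality on
$B\times B$, with exponents $3/2$ and $3$, and Poincar\'e's inequality in $L^3(B)$
give
\begin{align*}
|v_\eps\cdot N_\eps|
&\leq\frac{C}{|B|^2}\int_B\int_B|v(y)|\,|\nabla m(z)|^2\,|m(z)-m(y)|\,dy\,dz\\
&\leq C\,\langle|v|^{3/2}\rangle^{2/3}\,\langle|\nabla m|^3\rangle^{2/3}\;
\eps\,\langle|\nabla m|^3\rangle^{1/3}
\ \leq\ C\,\langle|v|^2\rangle^{1/2}\,\eps^{-2}\langle a^3\rangle .
\end{align*}
Second, $N_\eps=g_\eps-\Delta m_\eps$, and $|\Delta m_\eps|\leq C\eps^{-2}$ since
$|m|=1$. Keeping the better of the two bounds, we get
\begin{equation}
\label{point}
|v_\eps\cdot N_\eps|\leq C\,\langle|v|^2\rangle^{1/2}
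\Big(|g_\eps|+\eps^{-2}\min\big(1,\langle a^3\rangle\big)\Big).
\end{equation}
By the Cauchy-Schwarz inequality, it is enough to bound the last factor in
$L^2(K)$. We have $\|g_\eps\|_{L^2}\leq\|g\|_{L^2}$. The function
$\Theta(s):=s^2/(1+s)$ is convex on $[0,\infty)$, and
$\frac12\min(1,s)^2\leq\Theta(s)\leq\min(s,s^2)$. Jensen's inequality and the bound
$|\{a>s\}\cap K'|\leq M\eps^4s^{-4}$ then give
\begin{align*}
\int_K\min\big(1,\langle a^3\rangle\big)^2
&\leq2\int_K\langle\Theta(a^3)\rangle\leq2\int_{K'}\min(a^3,a^6)\\
&\leq2M\eps^4\Big(\int_0^16s\,ds+\int_1^\infty3s^{-2}\,ds\Big)=12M\eps^4 ,
\end{align*}
which is the required bound.
\end{proof}

Let us now prove \eqref{goal}. For $k>0$ we split $\dot m=u+v$, with
$u:=\dot m\,\mathbf 1_{\{|\dot m|\leq k\}}$. Both $u$ and $v$ are orthogonal to
$m$. As $u$ is bounded, \eqref{prod} gives $u_\eps\cdot N_\eps\to u\cdot N=0$ in
$L^1(Q_T)$. By Lemma \ref{key},
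\begin{equation*}
\limsup_{\eps\to0}\|\dot m_\eps\cdot N_\eps\|_{L^1(K)}
\leq C\,\big\|\dot m\,\mathbf 1_{\{|\dot m|>k\}}\big\|_{L^2(Q_T)},
\end{equation*}
and the right hand side tends to $0$ as $k\to\infty$. \qed

\begin{Remark}
\label{global}
If moreover $U$ satisfies the energy inequality, then $J[U](t)=0$ for all
$t\in[0,T)$. Indeed, we have shown that $\dot m_\eps\cdot F_\eps\to0$ in
$L^1_{\rm loc}(Q_T)$. Multiply \eqref{id1eps} by $\zeta(x/r)$, where
$\zeta\in C^\infty_{\rm c}(\R^3)$ and $\zeta(0)=1$, and integrate between two times
in $(0,T)$. Let $\eps\to0$ and then $r\to\infty$. Since $f[U]\in L^1(Q_T)$, we find
that $J[U]$ is constant on $(0,T)$. The constant is nonpositive by the energy
inequality, and nonnegative by weak lower semicontinuity of the energy at $t=0$.
\end{Remark}

\section*{Appendix: from the Besov condition to weak $L^4$}
\addcontentsline{toc}{section}{Appendix: from the Besov condition to weak $L^4$}

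\begin{Lemma}
\label{embed}
Let $m\in L^\infty(Q_T)$, with $\nabla m\in L^2(Q_T)$, satisfy \eqref{besov} with
$\alpha\in[4/3,2)$ and $p=9/(3\alpha-1)$. Then
$\nabla m\in L^{4,\infty}_{\rm loc}(Q_T)$.
\end{Lemma}

\begin{proof}
Let $\chi\in C^\infty_{\rm c}(Q_T)$ be equal to $1$ near a given compact set. Set
$h:=\nabla(\chi m)$ and $S_\eps h:=\psi^\eps*\psi^\eps*h$. By \eqref{besov} and
Minkowski's inequality, $\|h_\eps-h\|_{L^3(0,T;L^p)}\leq C\eps^{\alpha-1}$ for all
$\eps>0$. We have
\begin{equation*}
S_{\eps/2}h-S_\eps h=(\psi^{\eps/2}+\psi^\eps)*(h_{\eps/2}-h_\eps).
\end{equation*}
Since $1<p\leq3$, Young's convolution inequality bounds this in $L^3(Q_T)$ by
$C\eps^{1-3/p}\eps^{\alpha-1}=C\eps^{1/3}$. Summing over the scales $2^{-j}\eps$,
$j\geq0$, we get $\|h-S_\eps h\|_{L^3(Q_T)}\leq C\eps^{1/3}$. On the other hand
$|S_\eps h|\leq C_0/\eps$, because $\chi m$ is bounded. Given $s>0$, we choose
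$\eps=2C_0/s$ and apply Chebyshev's inequality:
\begin{equation*}
|\{|h|>s\}|\leq|\{|h-S_\eps h|>s/2\}|\leq Cs^{-3}\eps=C's^{-4}. \qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} F. Alouges and A. Soyeur,
On global weak solutions for Landau-Lifshitz equations: existence and
nonuniqueness, \emph{Nonlinear Anal.} 18 (1992), 1071--1084.

\bibitem{CF} G. Carbou and P. Fabrie,
Time average in micromagnetism,
\emph{J. Differential Equations} 147 (1998), 383--409.

\bibitem{Chen} Y. Chen,
The weak solutions to the evolution problems of harmonic maps,
\emph{Math. Z.} 201 (1989), 69--74.

\bibitem{CL} A. Cheskidov and X. Luo,
Energy equality for the Navier-Stokes equations in weak-in-time Onsager spaces,
\emph{Nonlinearity} 33 (2020), 1388--1403; arXiv:1802.05785.

\bibitem{CET} P. Constantin, W. E and E. S. Titi,
Onsager's conjecture on the energy conservation for solutions of Euler's equation,
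\emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{DIP} G. Di Fratta, M. Innerberger and D. Praetorius,
Weak-strong uniqueness for the Landau-Lifshitz-Gilbert equation in micromagnetics,
\emph{Nonlinear Anal. Real World Appl.} 55 (2020), 103122; arXiv:1910.04630.

\bibitem{DL} R. J. DiPerna and P.-L. Lions,
Ordinary differential equations, transport theory and Sobolev spaces,
\emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DS} E. Dumas and F. Sueur,
On the weak solutions to the Maxwell-Landau-Lifshitz equations and to the
Hall-Magneto-Hydrodynamic equations,
\emph{Comm. Math. Phys.} 330 (2014), 1179--1225; arXiv:1304.5694.

\bibitem{GH} B. Guo and M.-C. Hong,
The Landau-Lifshitz equation of the ferromagnetic spin chain and harmonic maps,
\emph{Calc. Var. Partial Differential Equations} 1 (1993), 311--334.

\bibitem{Struwe} M. Struwe,
Uniqueness for critical nonlinear wave equations and wave maps via the energy
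inequality, \emph{Comm. Pure Appl. Math.} 52 (1999), 1179--1188.

\bibitem{Visintin} A. Visintin,
On Landau-Lifshitz' equations for ferromagnetism,
\emph{Japan J. Appl. Math.} 2 (1985), 69--84.

\end{thebibliography}

\end{document}
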